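# Arithmetic degrees are cohomological Lyapunov multipliers: a proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Xie and Yang proved that, for a surjective endomorphism of a projective variety, the arithmetic degree of a Zariski dense orbit is a ratio of two consecutive dynamical degrees. We give a short proof using only linear algebra on the Néron–Severi space, Siu's bigness criterion and the basic properties of heights. The proof needs neither normality nor characteristic zero.

## 1. Introduction

Let $X$ be a geometrically integral projective variety of dimension $d\ge1$ over a field $K$. Let $f:X\to X$ be a surjective endomorphism and $H$ an ample line bundle, and write $H_n=(f^n)^*H$. The *dynamical degrees* [DS, Dan, Tru] and the *cohomological Lyapunov multipliers* [X1] of $f$ are
$$
\lambda_j=\lim_{n\to\infty}(H_n^j\cdot H^{d-j})^{1/n}\ge 1\quad(0\le j\le d),\qquad 
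\mu_j=\frac{\lambda_j}{\lambda_{j-1}}\quad(1\le j\le d).
$$

We assume given a height machine. This is a homomorphism $D\mapsto h_D$ from $\operatorname{Pic}(X)$ to the real functions on $X(\overline K)$ modulo bounded functions, such that:

* **(H1)** $h_{f^*D}=h_D\circ f+O(1)$.
* **(H2)** $h_D$ is bounded below outside the base locus of $D$.
* **(H3)** For each finite extension $K'/K$ and each $C$, only finitely many $y\in X(K')$ have $h_H(y)\le C$.

Weil heights over number fields have these properties. So do Moriwaki heights, for a big polarization, over finitely generated extensions of $\mathbb Q$ [Mor] and over infinite finitely generated fields of positive characteristic [Zho, §2]. By (H2) we may take $h_H\ge1$.

**Theorem.** *If $x\in X(\overline K)$ has Zariski dense orbit, then the arithmetic degree*
$$\alpha_f(x)=\lim_{m\to\infty}h_H(f^m(x))^{1/m}$$
*exists and belongs to $\{\mu_1,\dots,\mu_d\}\cap\mathbb R_{\ge1}$.*

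For $X$ normal and $K$ finitely generated over $\mathbb Q$, this is the main theorem of Song, Xie and Yang [SXY, Theorem 1.2].

### Previous results

Kawaguchi and Silverman [KS] proved over global fields that $\alpha_f(x)$ exists and is either $1$ or the modulus of an eigenvalue of $f^*$ on the Néron–Severi space. Their proof uses the Picard variety and canonical heights for Jordan blocks. Sano [San] refined this to a growth rate $m^k\alpha_f(x)^m$ when $X$ is smooth over $\overline{\mathbb Q}$ and $\alpha_f(x)>1$. Zhou [Zho] proved existence over finitely generated fields of positive characteristic.

Matsuzawa [Mat, Theorem 2.2] proved the conclusion of the Theorem over $\overline{\mathbb Q}$, even for rational maps, when the orbit is *generic*, that is, when it meets every proper closed subset in a finite set. He uses a big combination of $H_0,H_n,H_{2n}$. Such combinations were constructed from Siu's criterion by Matsuzawa and Wang [MW] and, in general, by Xie [X1]. They give a recursive inequality for heights outside a base locus. Genericity is what allows Matsuzawa to iterate this inequality.

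For dense orbits, the only proof I know is that of [SXY]. It uses:

1. the Albanese morphism and its surjectivity in the presence of a dense orbit;
2. the Kawaguchi–Silverman conjecture for abelian varieties;
3. the formula for relative dynamical degrees;
4. a Hodge-theoretic bound for the action on $\operatorname{Pic}^0(X)$, and a lifting of generalized eigenspaces to $\operatorname{Pic}(X)_{\mathbb R}$;
5. canonical heights for Jordan blocks;
6. Xie's two theorems on the spectrum of $f^*$ for the big cone [X2];
7. log-concavity of the $\lambda_j$ and the inequality $\alpha_f(x)\le\lambda_1$.

### What is new

The proof below uses none of these seven ingredients. The only result quoted from dynamics is the existence of the limits $\lambda_j$, which is needed to state the Theorem.

The new step is Lemma 2: for all but finitely many $t>0$, the class $t^{-n}H_{2n}+t^nH_0-2H_n$ is *ample* for large $n$. Hence $t^{-m}h_H(f^m(x))$ is eventually convex along each residue class modulo $n$, and there is no base locus to avoid. This controls ratios of heights at all large times. The inequality coming from a big class then need not be iterated. One late point of the orbit outside its base locus is enough, and density provides such a point.

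The big class we use (Lemma 3) is a variant of Xie's. I claim no novelty for that idea, and I prove the lemma in full. The argument treats $\alpha_f(x)=1$ and $\alpha_f(x)>1$ together, reproves the existence of $\alpha_f(x)$, and extends the theorem of [SXY] to positive characteristic.

## 2. Standard facts and notation

Let $V=N^1(X_{\overline K})_{\mathbb R}$ be the space of numerical classes of $\mathbb R$-Cartier divisors. We use the following textbook facts [Laz, Chapters 1–2].

* $V$ is finite-dimensional. The big cone is open, and the ample cone is the interior of the nef cone.
* Intersection numbers of ample classes are positive, and $(f^*D_1\cdots f^*D_d)=\deg(f)\,(D_1\cdots D_d)$.
* **Siu's criterion.** If $A,B\in V$ are ample and $(A^d)>d\,(A^{d-1}\cdot B)$, then $A-B$ is big.

For rational classes, Siu's criterion is [Laz, Theorem 2.2.15]. Its proof is a count of sections valid in any characteristic (see also [Dan, §3]). The real case follows by choosing nearby rational ample classes $A',B'$ with $A-A'$ and $B'-B$ ample.

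Since $f$ is surjective, every curve is the image of a curve. By the projection formula, a class $D$ is therefore nef if and only if $f^*D$ is nef. Applying this to $\pm D$ shows that $f^*$ is injective on $V$, hence bijective. It maps the nef cone onto itself, so it maps the ample cone onto itself. In particular, $H_n=(f^*)^nH\in V$ is defined and ample for every $n\in\mathbb Z$.

Fix a point $x$ with dense orbit and put
$$h(m)=h_H(f^m(x))\qquad(m\ge0).$$
The points $f^m(x)$ are pairwise distinct and defined over $K(x)$, so $h(m)\to\infty$ by (H3).

For $n\ge1$ and real $t,b>0$, put
$$
D_n(t,b)=t^{-n}H_{2n}+t^nH_0-bH_n .
$$
Finally, let $\Sigma$ be the finite set of moduli of the complex eigenvalues of $f^*$ on $V$.

## 3. Three lemmas

The first lemma is the usual passage from positivity to heights.

**Lemma 1.** *Let $D=\sum_{k=0}^N a_kH_k$ with $a_k\in\mathbb R$. The inequality*
$$\sum_{k=0}^N a_k\,h(m+k)>0$$
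*holds for all large $m$ if $D$ is ample, and for infinitely many $m$ if $D$ is big.*

*Proof.* By openness, choose rational numbers $b_k<a_k$ such that $\sum b_kH_k$ is still ample (respectively, big). A suitable positive multiple of it is a line bundle on $X$ whose base locus $Z$ is empty (respectively, a proper closed subset). By (H1) and (H2), there is a constant $C$ such that $\sum b_kh(m+k)\ge-C$ whenever $f^m(x)\notin Z$. For such $m$,
$$\sum a_kh(m+k)\ \ge\ \sum(a_k-b_k)h(m+k)-C,$$
and the right side tends to $+\infty$. Since the orbit is dense, $f^m(x)\notin Z$ for infinitely many $m$. ∎

**Lemma 2.** *If $t>0$ and $t\notin\Sigma$, then $D_n(t,2)$ is ample for all large $n$.*

*Proof.* The operator $T=t^{-1}f^*$ has no eigenvalue of modulus $1$. So we can write $H=P+Q$ in $V$ with $T^nP\to0$ and $T^{-n}Q\to0$ as $n\to+\infty$. For large $n$, the classes $H-2T^{-n}Q$ and $H-2T^nP$ are ample. Since $T$ and $T^{-1}$ preserve the ample cone, the class
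$$
T^n(H-2T^{-n}Q)+T^{-n}(H-2T^nP)=T^nH+T^{-n}H-2H
$$
is ample. Its image under $(f^*)^n$ is $D_n(t,2)$. ∎

**Lemma 3.** *If $t>0$ and $t\notin\{\mu_1,\dots,\mu_d\}$, then there is $c>1$ such that $D_n(t,c^n)$ is big for all large $n$.*

*Proof.* We first prove a well-known Bézout-type bound (compare [Dan, §3]). There is a constant $C$, depending only on $X$ and $H$, such that
$$
(P\cdot Q)\le C\,(P\cdot H^{d-j})\,(H^j\cdot Q) \tag{1}
$$
whenever $P$ is a product of $j$ ample classes and $Q$ is a product of $d-j$ ample classes.

The classes $E$ with both $E$ and $H-E$ ample form a nonempty open set, so we can choose a basis of $V$ among them. For $P\in\operatorname{Sym}^jV$, put $\|P\|=\max_M|(P\cdot M)|$, where $M$ runs over the monomials of degree $d-j$ in this basis. This is a norm on the quotient $W_j$ of $\operatorname{Sym}^jV$ by the kernel of the intersection pairing with $\operatorname{Sym}^{d-j}V$. The pairing $W_j\times W_{d-j}\to\mathbb R$ is a bilinear form on finite-dimensional spaces, so $|(P\cdot Q)|\le C\|P\|\|Q\|$. If $P$ is a product of ample classes, replacing the factors of $M$ by $H$ one at a time gives $0<(P\cdot M)\le(P\cdot H^{d-j})$. Thus $\|P\|\le(P\cdot H^{d-j})$, and similarly $\|Q\|\le(H^j\cdot Q)$. This proves (1).

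Write $\delta_j(n)=(H_n^j\cdot H_0^{d-j})$ and $e=\deg f$. For $0\le j\le d-1$, the bound (1) gives
$$
\begin{aligned}
(H_{2n}^j\cdot H_n\cdot H_0^{d-1-j})
&=e^n\,(H_n^j\cdot H_0\cdot H_{-n}^{d-1-j})\\
&\le C\,\delta_j(n)\,e^n\,(H_0^{j+1}\cdot H_{-n}^{d-1-j})
=C\,\delta_j(n)\,\delta_{j+1}(n).
\end{aligned}\tag{2}
$$

Put $\theta_j=\lambda_j/t^j$ and $\theta=\max_{0\le j\le d}\theta_j$. The hypothesis on $t$ says exactly that $\theta_j\ne\theta_{j+1}$ for all $j<d$. Therefore
$$\eta:=\max_{0\le j<d}\theta_j\theta_{j+1}<\theta^2 .$$
Consider the ample classes $A=t^{-2n}H_{2n}+H_0$ and $B=t^{-n}H_n$. Expanding by the binomial theorem and using (2), we get, as $n\to\infty$,
$$
(A^d)\ \ge\ \max_j\ t^{-2jn}\delta_j(2n)=(\theta^2+o(1))^n,
$$
$$
(A^{d-1}\cdot B)\ \le\ C\sum_{j=0}^{d-1}\binom{d-1}{j}t^{-(2j+1)n}\delta_j(n)\delta_{j+1}(n)=(\eta+o(1))^n .
$$
Choose $c$ with $1<c<\theta^2/\eta$. Then $(A^d)>d\,(A^{d-1}\cdot c^nB)$ for large $n$. By Siu's criterion, $A-c^nB=t^{-n}D_n(t,c^n)$ is big. ∎

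## 4. Proof of the Theorem

**Step 1: convexity.** For $t>0$ put $u_t(m)=t^{-m}h(m)$. Suppose that $D_n(t,2)$ is ample. By Lemma 1,
$$t^{-n}h(m+2n)+t^nh(m)>2h(m+n)$$
for all large $m$. Dividing by $t^{m+n}$ gives
$$
u_t(m+2n)-u_t(m+n)>u_t(m+n)-u_t(m).
$$
Along each residue class modulo $n$, the successive differences of $u_t$ are eventually increasing, so they eventually have constant sign. Together with Lemma 2, this proves:

> $(\ast)$ If $t\notin\Sigma$, then for every sufficiently large $n$, the sequence $u_t$ is eventually monotone on each residue class modulo $n$.

**Step 2: the limit exists.** (In the setting of [SXY] this is already known, and the step may be skipped.) Suppose not, and choose $t\notin\Sigma$ with
$$\liminf h(m)^{1/m}<t<\limsup h(m)^{1/m}.$$
Then $\liminf u_t=0$ and $\limsup u_t=\infty$. By $(\ast)$, for a suitable $n$, the sequence $u_t$ tends to $0$ along some residue class modulo $n$. For large $a$ the class $aH_0-H_1$ is ample, so Lemma 1 gives $u_t(m+1)\le(a/t)\,u_t(m)$ for all large $m$. Hence $u_t$ tends to $0$ along every residue class, which contradicts $\limsup u_t=\infty$. So $\alpha=\alpha_f(x)$ exists. Since $1\le h(m+1)\le a\,h(m)$ for large $m$, we have $1\le\alpha<\infty$.

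**Step 3: the limit is a multiplier.** Suppose that $\alpha\notin\{\mu_1,\dots,\mu_d\}$, and let $c>1$ be given by Lemma 3 for $t=\alpha$. Choose $q\in(1,c)$ such that neither $q\alpha$ nor $\alpha/q$ lies in $\Sigma$. Fix $n$ so large that

* the conclusion of $(\ast)$ holds for $t=q\alpha$ and for $t=\alpha/q$;
* $D_n(\alpha,c^n)$ is big;
* $2q^n\le c^n$.

The positive sequence $u_{q\alpha}$ tends to $0$, so it is eventually nonincreasing on each residue class modulo $n$. The sequence $u_{\alpha/q}$ tends to $\infty$, so it is eventually nondecreasing on each class. In other words,
$$
(\alpha/q)^n\le\frac{h(m+n)}{h(m)}\le(q\alpha)^n\qquad\text{for all large }m .
$$
Use the upper bound at $m+n$ and the lower bound at $m$. For all large $m$, we obtain
$$
\alpha^{-n}h(m+2n)+\alpha^nh(m)\ \le\ 2q^n\,h(m+n)\ \le\ c^n\,h(m+n).
$$
But $D_n(\alpha,c^n)$ is big, so Lemma 1 gives
$$\alpha^{-n}h(m+2n)+\alpha^nh(m)>c^n\,h(m+n)$$
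for infinitely many $m$. This contradiction proves the Theorem. ∎
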